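# A sharp lower bound on the reconnection rate in rotating superfluid turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helium II that is rotated and driven by an axial counterflow forms a polarized vortex tangle, a state known so far from experiments, simulations and phenomenological models. We derive exact laws for this state that hold at any vortex line density. The main one is that the number of reconnections per unit time and volume is at least $4\Omega|f|/\kappa^2$, where $\Omega$ is the angular velocity, $f$ the mean axial friction force per unit superfluid mass and $\kappa$ the quantum of circulation. The proof uses only the topology of the surface that the vortices trace in space-time, and at this level of generality the constant is optimal. It follows that a steady state without reconnections must be frozen into the normal fluid. We show that frozen states of any shape are energetically unstable once the counterflow is fast enough relative to their energy. The results are proved for a periodic box, and the main bound is extended to a plane channel with an explicit wall term.

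---

Rotation and counterflow act on the quantized vortices of helium II in different ways [1]. Rotation at angular velocity $\Omega$ fixes the net number of lines per unit area at $L_{\rm rot}=2\Omega/\kappa$. A counterflow of velocity $V$ feeds energy into the lines through mutual friction. If it is directed along the rotation axis, it amplifies axial Kelvin waves when $V>V_{\rm DG}=2(2\Omega\nu)^{1/2}$, where $\nu=(\kappa/4\pi)\ln(L^{-1/2}/a_0)$, $L$ is the vortex line density and $a_0$ the core radius. This is the Donnelly–Glaberson (DG) instability [2], and Swanson, Barenghi and Donnelly measured $L$ on both sides of the transition [3].

What kind of steady state can exist beyond the instability? Tsubota, Araki and Barenghi [4] addressed this question with vortex filament simulations. They saw the waves grow, reconnect and settle into a tangle with steady line density and polarization, but only for $L$ up to about $80\ {\rm cm^{-2}}$, far below the experimental values. Later work added further simulations [5], phenomenological equations for $L$ [6], a lower linear threshold for oblique waves [7] and images of the vortex array [8]. Dwivedi *et al.* [9] confirmed and extended the measurements, although their simulations were too costly to reach a steady state. To our knowledge it has not been established whether the steady state needs reconnections, or how many. Even without rotation, the reconnection rate is known from the scaling law $c_r\kappa L^{5/2}$, whose computed coefficient depends strongly on the reconnection algorithm [10].

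Here we show that every statistically steady vortex state in a rotating periodic box obeys

$$
R\ \ge\ \frac{4\Omega|f|}{\kappa^2}+|R_b-R_d| .\tag{1}
$$

In this formula $R$ is the number of reconnections per unit time and volume, $R_b$ and $R_d$ are the rates at which small loops are born and disappear, and $f$ is the mean axial force per unit mass that the vortices exert on the superfluid. No equation of motion or closure is needed. We first prove (1) and show that it is sharp. We then combine it with the filament equations to restrict the states beyond the DG instability, and finally we include walls.

Our problem is related to that of a superconductor carrying a current along a magnetic field, where the longitudinal voltage has long been attributed to flux-line cutting [11]. Two ideas in the proof come from other contexts. Kauffman [12] used the genus of the vortex world sheet to bound the number of reconnections needed to untie a knot. The relation between ${\bf E}\cdot{\bf B}$ and the self-intersection of vortex sheets is known in gauge theory [13]. The new step is that rotation and dissipation together give the world sheet a self-intersection number that grows in proportion to volume and time.

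We consider a periodic box with sides $\ell_x,\ell_y,\ell_z$, cross section $A=\ell_x\ell_y$ and volume $\Lambda$. The vortices are smooth, disjoint, oriented closed curves ${\bf s}(\xi,t)$, and a prime denotes the derivative with respect to the arc length $\xi$. The rotation, with $\Omega>0$, enters through the net winding of the lines:

$$
\int{\bf s}'\,d\xi=N\ell_z\hat{\bf z},\qquad N\kappa=2\Omega A .\tag{2}
$$

Line integrals are taken over all vortices. The mean polarization is therefore $p=\langle s'_z\rangle=L_{\rm rot}/L$. The lines may be knotted, may turn downward and may include any number of loops.

In space-time the lines trace a smooth embedded oriented surface $\Sigma$. Their topology changes at three kinds of isolated events. A reconnection is a nondegenerate saddle of the function $t$ on $\Sigma$, the birth of a loop is a minimum, and its disappearance is a maximum. This description covers generic vortex motion in the Gross–Pitaevskii equation. It also covers the filament method [14], where we fill in each cut-and-paste operation with a small band and cap each discarded loop with a small disc that meets no other line.

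By a steady state we mean a stationary ergodic ensemble of such histories in which the quantities averaged below have finite means. Any stationary ensemble is a mixture of ergodic ones, and periodic motions are included. Angular brackets denote time averages.

The area swept by the horizontal projections of the lines up to time $T$ is

$$
Q(T)=\int_0^T dt\int(\dot{\bf s}\times{\bf s}')\cdot\hat{\bf z}\,d\xi,
\qquad f=\frac{\kappa}{\Lambda}\langle\dot Q\rangle .\tag{3}
$$

The second formula is the Josephson–Anderson relation [15]. In a steady flow $f$ is balanced by the axial gradient of the chemical potential, so it can be obtained from the temperature and pressure drops along the channel.

We need one theorem of four-dimensional topology, the adjunction inequality [16]. Let $X$ be a closed oriented smooth four-manifold with $b_2^+>1$ and a nonzero Seiberg–Witten invariant. The theorem states that a closed, connected, oriented, smoothly embedded surface in $X$, of genus $g\ge1$ and homology class $a$ with self-intersection number $a\cdot a\ge0$, satisfies $2g-2\ge a\cdot a$.

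The four-torus has $b_2^+=3$, and it has a nonzero invariant because it is symplectic [17]. Reflecting one coordinate reverses the sign of $a\cdot a$. Hence in the four-torus

$$
2g-2\ \ge\ |a\cdot a|\qquad\text{for }g\ge1.\tag{4}
$$

To prove (1), consider first a history that returns exactly to its initial configuration at time $T$, after $r$ reconnections, $b$ births and $d$ disappearances. Identifying $t=0$ with $t=T$ makes $\Sigma$ a closed surface in a four-torus. We use the coordinates

$$
(x_1,x_2,x_3,x_4)=(x/\ell_x,\ y/\ell_y,\ t/T,\ z/\ell_z)
$$

and orient $\Sigma$ by $(t,\xi)$. Its class $a$ has the integer components $a_{ij}=\int_\Sigma dx_i\wedge dx_j$. Equation (2) gives $a_{34}=N$ and $a_{13}=a_{23}=0$. Equation (3) gives $a_{12}=Q/A\equiv m$, the net number of phase slips. The intersection form of the torus then yields

$$
a\cdot a=2(a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23})=2Nm.\tag{5}
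$$

The surface may have several components, with classes $a_k$. They are disjoint, so $a\cdot a=\sum_k a_k\cdot a_k$.

Suppose that $n_s$ of the components are spheres. A sphere lifts to the covering space $\mathbb R^4$. Its class is therefore zero, and it contains both a minimum and a maximum of $t$. Thus $n_s\le\min(b,d)$.

Every other component obeys (4). The Euler characteristic of $\Sigma$ equals $b+d-r$, and also $2n_s-\sum(2g_k-2)$, where the sum runs over the components that are not spheres. It follows that

$$
r-b-d+2n_s=\sum(2g_k-2)\ \ge\ \sum|a_k\cdot a_k|\ \ge\ 2N|m| .
$$

Since $b+d-2n_s\ge|b-d|$, we obtain

$$
r\ \ge\ 2N|m|+|b-d| .\tag{6}
$$

Now take any steady state. By Poincaré's recurrence theorem, almost every history comes arbitrarily close to its initial configuration, in both position and tangent, at arbitrarily late times $T$. At such a time a small deformation closes the history. It involves no events and sweeps a bounded area. We apply (6), divide by $\Lambda T$ and let $T\to\infty$. Equations (2) and (3) give $2N|m|/\Lambda T\to4\Omega|f|/\kappa^2$, which proves (1).

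The constant in (1) cannot be increased without information about the dynamics. To see this we use two families of crossing lines, as in models of flux cutting [11]. Let $N=2n$. Take $n$ straight lines along $(\ell_x,0,\ell_z)$ and $n$ along $(-\ell_x,0,\ell_z)$, lying in distinct planes $y={\rm const}$. Move the first family with velocity $-U\hat{\bf y}$ and the second with $+U\hat{\bf y}$, which are the directions in which mutual friction drives them.

Each line sweeps area at the rate $U\ell_x$, so $\dot m=2nU/\ell_y$. Two lines of opposite families become coplanar at the rate $2U/\ell_y$, and they then cross at two points. Let each crossing take place through two successive reconnections. Then

$$
\dot r=4n^2\,\frac{2U}{\ell_y}=2N\dot m ,
$$

and equality holds in (1). By choosing $n$, $U$ and the box we can give $\Omega$, $f$ and $p$ any values with $\Omega,f>0$ and $0<p<1$.

A more precise law holds if the lines never turn downward, that is, if $s'_z>0$ except at the reconnection points. The world sheet is then a braided surface [18], and each reconnection gives two lines an extra half-turn about each other, either right-handed or left-handed.

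We compute $a\cdot a$ by intersecting $\Sigma$ with a copy shifted by $\delta\hat{\bf x}$. For small $\delta$ they meet only near reconnections. Near one of these, let the complex number $\zeta(t,z)$ be the horizontal separation of the two lines. It is defined up to sign, so $\zeta^2$ is single valued, and the intersections are the solutions of $\zeta^2=\delta^2$. Their signed number is the winding number of $\zeta^2$ around the event in the $(t,z)$ plane. This is $+1$ for a right-handed half-turn and $-1$ for a left-handed one. Comparison with (5) gives

$$
R_{\rm right}-R_{\rm left}=\frac{4\Omega f}{\kappa^2}.\tag{7}
$$

Such a tangle attains the bound (1) exactly when the rate of one handedness vanishes.

Equation (7) resembles a helicity balance, but that balance does not prove (1) for a general tangle. Helicity stored in the coiling of a line can be removed by friction without any reconnection. The inequality (4) shows that this cannot lower the number of reconnections required.

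We now bring in the dynamics. In the rotating frame in which the mean superflow vanishes, the filament equation [4,14] reads

$$
\dot{\bf s}=\dot{\bf s}_0+\alpha\,{\bf s}'\times{\bf w}-\alpha'\,{\bf s}'\times({\bf s}'\times{\bf w}),
\qquad{\bf w}=V\hat{\bf z}-\dot{\bf s}_0 ,\tag{8}
$$

with $V>0$ and friction coefficients $\alpha>0$ and $\alpha'$. The induced velocity $\dot{\bf s}_0$ includes the full Biot–Savart field and the rotation. We need only that it derives from a translation invariant energy per unit mass $\mathcal E$, through

$$
\delta\mathcal E=\frac\kappa\Lambda\int({\bf s}'\times\dot{\bf s}_0)\cdot\delta{\bf s}\,d\xi .
$$

We treat the events as pointlike, so that they sweep no area, and we allow them to remove energy but not to create it.

Let ${\bf w}_\perp$ be the part of ${\bf w}$ normal to the line. Equation (8) gives

$$
\dot{\bf s}\times{\bf s}'=\dot{\bf s}_0\times{\bf s}'+\alpha{\bf w}_\perp+\alpha'{\bf w}\times{\bf s}' .
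$$

The first term on the right integrates to zero by translation invariance. The last then integrates to zero by (2). With the free energy $\mathcal F=\mathcal E-\kappa VQ/\Lambda$, we find that between events

$$
\dot Q=\alpha\int{\bf w}_\perp\cdot\hat{\bf z}\,d\xi,\qquad
\dot{\mathcal F}=-\frac\kappa\Lambda\int{\bf w}\cdot(\dot{\bf s}\times{\bf s}')\,d\xi
=-\frac{\alpha\kappa}{\Lambda}\int w_\perp^2\,d\xi .\tag{9}
$$

Let $\epsilon=(\alpha\kappa/\Lambda)\langle\int w_\perp^2d\xi\rangle$ be the mean frictional dissipation. Averaging the second equation gives $\epsilon\le Vf$.

The Cauchy–Schwarz inequality applied to the first equation gives $f^2\le\alpha\kappa L(1-p^2)\,\epsilon$. Here we used that the mean of $s_z'^2$ along the lines is at least $p^2$. Combining these two results with (1), we obtain

$$
\frac{\epsilon}{V}\ \le\ f\ \le\ \min\left\{\frac{\kappa^2R}{4\Omega},\ \ 2\Omega\alpha V\Big(\frac1p-p\Big)\right\}.\tag{10}
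$$

A measurement of $f$ thus gives both a lower bound on the reconnection rate and an upper bound on the polarization.

Equation (10) leaves only two kinds of steady state. If $\epsilon>0$, the vortices reconnect at a rate of at least $4\Omega\epsilon/\kappa^2V$, and $0<p<1$. If $\epsilon=0$, then ${\bf w}_\perp=0$, and by (8) the lines are carried rigidly by the normal fluid. We call such a state frozen.

In particular, the DG instability cannot saturate in a limit cycle or in a turbulence of Kelvin waves that is free of reconnections. Rotation is essential to this conclusion. At $\Omega=0$, two antiparallel horizontal lines half a period apart in $z$ can drift past each other indefinitely, dissipating energy without ever meeting.

It remains to ask whether a distorted frozen state could be stable. We use the energy method of Arnold [19]. For this step we regard the cores as thin tubes of vorticity $\boldsymbol\omega$ that are carried along when the lines are displaced. The energy is $\mathcal E=\frac12\overline{u^2}$, where the bar is a volume average and ${\bf u}$ is the periodic, solenoidal field of zero mean with curl $\boldsymbol\omega-2\Omega\hat{\bf z}$.

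Apply to an arbitrary configuration the volume preserving helical shear

$$
{\bf x}\to{\bf x}+\boldsymbol\eta(z),\qquad
\boldsymbol\eta=h\,\big(\cos(kz+\theta),\ \sin(kz+\theta),\ 0\big).
$$

The vorticity at the displaced point is $\boldsymbol\omega+\omega_z\partial_z\boldsymbol\eta$. At the same point define the trial velocity

$$
\tilde{\bf u}={\bf u}-({\bf u}\cdot\partial_z\boldsymbol\eta)\,\hat{\bf z}+2\Omega\,\boldsymbol\eta\times\hat{\bf z}.
$$

Its first two terms are ${\bf u}$ transported as a one-form, so their curl is the transported field $\boldsymbol\omega-2\Omega\hat{\bf z}$. The last term has curl $2\Omega\,\partial_z\boldsymbol\eta$, which cancels the tilt of the background. Hence $\tilde{\bf u}$ has the required curl. The true velocity is its orthogonal projection on solenoidal fields of zero mean, and so has no more energy.

We now average over $\theta$, which removes all terms linear in $\boldsymbol\eta$. The energy rises by at most

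$$
2\Omega^2h^2+\tfrac14k^2h^2\,\overline{u_x^2+u_y^2}\ \le\ 2\Omega^2h^2+\tfrac12k^2h^2\mathcal E .
$$

The swept area contributes

$$
\frac{\kappa Q}{\Lambda}=\tfrac12\,\overline{\omega_z\,(\boldsymbol\eta\times\partial_z\boldsymbol\eta)_z}=\Omega kh^2 .
$$

For every amplitude $h$ there is therefore a phase $\theta$ for which

$$
\Delta\mathcal F\ \le\ \tfrac12h^2\left(4\Omega^2-2\Omega Vk+k^2\mathcal E\right).\tag{11}
$$

The right side is negative near $k=4\Omega/V$ whenever

$$
V^2>4\mathcal E .\tag{12}
$$

If no such $k$ fits the box, we take a perturbation whose period is a multiple of $\ell_z$. Under condition (12) the frozen state is not a local minimum of $\mathcal F$. Since $\mathcal F$ cannot increase, arbitrarily small perturbations exist that cannot relax back to it.

For the straight array, $\mathcal E=2\Omega\nu$ to logarithmic accuracy, and (12) reduces to $V>V_{\rm DG}$. Equation (12) thus extends the DG criterion to vortex configurations of any shape. Together with (10), it shows that a stable steady state with $\mathcal E<V^2/4$ must be a partially polarized tangle that reconnects perpetually. This is the kind of state observed numerically in Ref. [4].

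We finally consider solid walls. Let the helium fill the channel $0<x<D$, periodic in $y$ and $z$, with $N\kappa=2\Omega D\ell_y$. A wall term is now unavoidable, because two tilted families of lines could traverse the channel in turn without meeting. To find this term, we join the two walls across a thin gap and close the lines inside the gap.

On the $(y,z)$ torus define

$$
G(y,z,t)=\frac{2\pi}{\kappa}\int_0^D u_x\,dx-\frac{2\pi Ny}{\ell_y}\pmod{2\pi},
$$

where ${\bf u}$ is the superfluid velocity in the rotating frame. The integral jumps by $\kappa$ when the path crosses a vortex, so $G$ is smooth modulo $2\pi$ except at the ends of lines. By Stokes' theorem, $\nabla G$ is $2\pi/\kappa$ times the difference of the tangential velocities at facing points of the two walls. Thus $G$ winds by $+2\pi$ where a line enters the gap and by $-2\pi$ where a line leaves it. Also $|\partial_tG|=2\pi|\Delta\mu|/\kappa$, where $\Delta\mu$ is the difference between facing points of the chemical potential, including its kinetic part.

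For almost every $\theta$, the level curves $G=\theta$, drawn in the midplane of the gap, join up the ends and complete a smooth world sheet. Before reduction modulo $2\pi$, the integer part of $(G-\theta)/2\pi$ jumps exactly on the projection of the completed lines. It changes by $-N$ over a period in $y$ and is periodic in $z$, so the completed lines satisfy (2). The added curves lie in a plane $x={\rm const}$ and sweep no horizontal area. Equation (1) therefore applies to the completed system with the same $f$.

The completion adds saddles of two types. At most one arises each time a pair of line ends appears or disappears on a wall. Let $e$ be the rate of these wall events per unit area. The others arise when the value of $G$ at one of its saddle points passes through $\theta$. Averaged over $\theta$, this happens at the rate $|\partial_tG|/2\pi$ for each saddle point. The rate $R$ of true reconnections inside the channel consequently obeys

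$$
R\ \ge\ \frac{4\Omega|f|}{\kappa^2}-\frac WD,\qquad
W=e+\frac{1}{\kappa\ell_y\ell_z}\Big\langle\sum_{\text{saddles of }G}|\Delta\mu|\Big\rangle .\tag{13}
$$

The quantity $W$ is a rate per unit area determined by the flow at the walls alone. The correction vanishes in a wide channel if $W$ grows more slowly than $D$. We have not proved that it does, and we have not evaluated the corner terms that arise in a square duct.

A rough estimate, which is not part of the proofs, indicates that the bounds are significant in helium. Take the usual counterflow relations $f\approx\frac23\alpha\kappa LV$ and $L=\gamma^2V^2$, with $\gamma\kappa\approx0.1$ [10] and $\alpha\approx0.1$ at $1.6$ K. Then (1) becomes

$$
R\gtrsim1.3\,p\,\kappa L^{5/2}.
$$

At the polarization $p\approx0.5$ found in Ref. [4], the topological minimum is already of the order of the natural rate $\kappa L^{5/2}$. With $\mathcal E\approx\nu\kappa L$ and $\nu\approx1.2\kappa$, the same relations give $4\mathcal E/V^2\approx0.05$, so (12) is amply satisfied.

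In conclusion, rotation ties the dissipation in a vortex tangle to its reconnection rate through a sharp inequality that contains no adjustable constant. The inequality holds at every line density and for every reconnection algorithm of the cut-and-paste type. It becomes an exact law for the handedness of reconnections when the lines do not overhang. In the filament model it leaves frozen states as the only alternative to a reconnecting polarized tangle, and these are energetically unstable when $V^2>4\mathcal E$.

These results constrain the steady state but do not prove that one is reached. Nor do they determine $L(V,\Omega)$ or the second critical velocity of Ref. [3]. It would be useful to count reconnections by handedness in simulations, and so to learn how closely a real tangle approaches the bound. Since vortex lines in rotating helium can now be imaged [8], a direct comparison of the reconnection rate with the measured temperature gradient may also become possible.

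---

[1] R. J. Donnelly, *Quantized Vortices in Helium II* (Cambridge University Press, 1991).

[2] W. I. Glaberson, W. W. Johnson and R. M. Ostermeier, Phys. Rev. Lett. **33**, 1197 (1974).

[3] C. E. Swanson, C. F. Barenghi and R. J. Donnelly, Phys. Rev. Lett. **50**, 190 (1983).

[4] M. Tsubota, T. Araki and C. F. Barenghi, Phys. Rev. Lett. **90**, 205301 (2003).

[5] M. Tsubota, C. F. Barenghi, T. Araki and A. Mitani, Phys. Rev. B **69**, 134515 (2004).

[6] D. Jou and M. S. Mongiovì, Phys. Rev. B **69**, 094513 (2004).

[7] E. B. Sonin, arXiv:1107.5678.

[8] C. Peretti, J. Vessaire, É. Durozoy and M. Gibert, Sci. Adv. **9**, eadh2899 (2023); F. Lorin *et al.*, arXiv:2607.00821.

[9] R. Dwivedi *et al.*, arXiv:2407.06311.

[10] L. Kondaurova, V. L'vov, A. Pomyalov and I. Procaccia, Phys. Rev. B **89**, 014502 (2014).

[11] E. H. Brandt, J. Low Temp. Phys. **39**, 41 (1980); Rep. Prog. Phys. **58**, 1465 (1995); J. R. Clem, arXiv:1102.3678.

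[12] L. H. Kauffman, arXiv:2206.03056.

[13] M. Engelhardt and H. Reinhardt, Nucl. Phys. B **567**, 249 (2000).

[14] K. W. Schwarz, Phys. Rev. B **31**, 5782 (1985); **38**, 2398 (1988).

[15] P. W. Anderson, Rev. Mod. Phys. **38**, 298 (1966).

[16] P. B. Kronheimer and T. S. Mrowka, Math. Res. Lett. **1**, 797 (1994); J. W. Morgan, Z. Szabó and C. H. Taubes, J. Differential Geom. **44**, 706 (1996). For the form used here see R. Fintushel and R. J. Stern, arXiv:math/0610700.

[17] C. H. Taubes, Math. Res. Lett. **1**, 809 (1994).

[18] L. Rudolph, Comment. Math. Helv. **58**, 1 (1983).

[19] V. I. Arnold and B. A. Khesin, *Topological Methods in Hydrodynamics* (Springer, 1998).
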